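# Exact Conditioning via Flat Markov Categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which piecewise analytic distributions admit a compositional calculus of exact observations. Call a kernel *flat* if it has a density on countably many parallel affine subspaces. We construct a category with comparators that contains every flat kernel and computes the Bayesian posterior at almost every observation. Its tempered part is a discrete partial Markov category containing finite and Gaussian probability, mixtures and noisy nonlinear maps. There, every observation in the support has a canonical posterior, which extends Evidential Decision Theory to continuous actions. Conversely, we derive a mass transport principle from the laws of observation, and deduce that flatness is necessary.

## I. Introduction

Evidential Decision Theory ranks an action by the expected utility conditional on observing it [Ahm14]. When actions are real numbers, this observation usually has probability zero. Measure theory defines the conditional expectation only up to a null set of actions, so any single action can be made optimal by choosing a suitable version. The agent needs *exact conditioning*: a posterior for one particular observed value.

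Consider the following problem. A predictor tosses a fair coin and, on heads, puts 1000€ in a box. An agent has an inclination $x$, which is a standard Gaussian independent of the coin. Its action is $a=x$ on heads and $a=2x$ on tails. What should the agent expect after observing that its action is $0$?

*Table I. Two descriptions of one observation.*

| Observation | Probability of heads | Expected utility |
|---|---|---|
| $x=0$ | $1/2$ | 500€ |
| $a=0$ | $2/3$ | about 667€ |

Each row is the limit of conditioning on small intervals, yet both rows describe the same event. This is a form of the Borel–Kolmogorov paradox [Kol33, Jac21].

Di Lavore and Román proposed partial Markov categories as a calculus for decision problems [DLR23]. Its observations obey a *substitution law*: once a variable is observed to equal $y$, it can be replaced by $y$. The calculus works well in finite probability. Stein and Staton obtained the same law for affine maps with Gaussian noise [SS21, SS24].

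General Borel kernels are more difficult. Their comparator assigns weight zero to the observations of interest [DLR23, §III]. Observations can instead be added freely [DLR23, §V], but then every version of a conditional gives a normalisation, and no posterior is singled out. This leaves a question:

> *Which continuous distributions admit a calculus of exact observations?*

We show that, for piecewise analytic distributions, the answer depends only on the shape of the support. Densities can be arbitrary, but they must live on parallel affine subspaces.

In the problem above, the pair $(x,a)$ lives on two lines with different slopes. No calculus contains this distribution, even one that is allowed to be wrong on a null set of observations. If we add any Gaussian noise to the action, the problem acquires a canonical solution at every observation.

### A. Contributions

Our main result is a classification (Theorem V.5): a piecewise analytic distribution belongs to a theory of exact conditioning if and only if it is flat.

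For sufficiency, we construct one category, $\mathsf{Flat}$, that has comparators and contains every flat kernel (Theorems III.4 and III.6). Under growth conditions we obtain a discrete partial Markov category, $\mathsf{Temp}$, in which posteriors are canonical at *every* point of the support (Theorem III.10 and Proposition III.11). It contains, for instance, neural networks with Gaussian noise. Section IV uses it to solve decision problems with continuous actions.

For necessity, we show that substitution and Bayes' theorem imply a mass transport principle (Theorem V.2). This forces the rectifiable part of any distribution to have a constant tangent space (Theorem V.3). In particular, every locally Lipschitz deterministic map of the theory is affine (Corollary V.4). This direction needs no comparators, and it assumes correct posteriors only almost everywhere.

### B. Related work

*Exact conditioning.* The closest work is the $\mathbf{Cond}$ construction [SS21, SS24] and the theory of partial Markov categories [DLR23, DLRS25]. Relational models and complete equational theories are known for Gaussians [SSa23, SZPS24] and for finite probability [PTSZ24]. To our knowledge, the earlier models in which null observations satisfy substitution and have unambiguous posteriors are all linear-Gaussian. Stein and Staton point to Borel's paradox as an obstacle to nonlinear operations. We determine the extent of this obstacle.

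*Disintegration.* Posteriors for nonlinear programs can be computed by disintegration [SR17, Saa26] or with infinitesimal intervals [Jac21]. These posteriors depend on how the observation is expressed, and Section V shows that this is unavoidable. Continuous disintegrations are classical [Tju74], and noise is known to make conditioning better behaved [AFR19].

*The Borel–Kolmogorov paradox.* For great circles on the sphere, it is known that the paradox cannot simply be dismissed as a matter of null sets [Myr15, MZ21]. Our argument applies to every curved or non-parallel support.

*Techniques.* Composing linear relations that carry densities is familiar from semi-classical analysis [GS13]. We borrow the name *mass transport principle* from the theory of unimodular random graphs [AL07].

## II. Preliminaries

### A. Copy-discard categories

A *copy-discard category* is a symmetric monoidal category in which every object has a commutative comonoid $(\mathrm{copy},\mathrm{del})$, compatible with the tensor [CJ19, Fri20]. We write composition in diagrammatic order. A morphism $f$ is *total* if $f;\mathrm{del}=\mathrm{del}$. It is *deterministic* if $f;\mathrm{copy}=\mathrm{copy};(f\otimes f)$. The main example is $\mathsf{BorelStoch}$, the category of Markov kernels between standard Borel spaces.

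We write string diagrams as programs. The line $y\leftarrow f(x)$ applies $f$ to the wire $x$. Repeated variables are copied and unused variables are discarded. By the interchange law, two lines can be swapped when neither uses the output of the other.

### B. Partial Markov categories

For $m\colon Z\to A$ and $c\colon A\otimes Z\to B$, let
$$(m\lhd c)(z)=\{\,a\leftarrow m(z);\ b\leftarrow c(a,z);\ \mathsf{return}\ (a,b)\,\}.$$

**Definition II.1** ([DLR23]). A *conditional* of $f\colon Z\to A\otimes B$ is a morphism $c$ such that $f=(f;(\mathrm{id}\otimes\mathrm{del}))\lhd c$. It is *quasi-total* if $c=\mathrm{copy};(c\otimes(c;\mathrm{del}))$. A *partial Markov category* is a copy-discard category with quasi-total conditionals.

**Definition II.2** ([DLR23]). *Comparators* are commutative and associative morphisms $\mathrm{cmp}\colon X\otimes X\to X$, compatible with the tensor, that satisfy $\mathrm{copy};\mathrm{cmp}=\mathrm{id}$ and the Frobenius law
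$$\mathrm{cmp};\mathrm{copy}=(\mathrm{copy}\otimes\mathrm{id});(\mathrm{id}\otimes\mathrm{cmp}).$$
A partial Markov category with comparators is *discrete*.

### C. Theories of exact conditioning

We now state what we require of a calculus of observations.

**Definition II.3.** A *theory of exact conditioning* consists of

- a copy-discard category $\mathbf E$ with objects $\mathbb R^n$, where $\mathbb R^n\otimes\mathbb R^m=\mathbb R^{n+m}$;
- a wide copy-discard subcategory $\mathbf C$ of total morphisms;
- an identity-on-objects copy-discard functor $|{-}|\colon\mathbf C\to\mathsf{BorelStoch}$.

These must satisfy three axioms.

**(E1) Affine maps.** The affine maps form a copy-discard subcategory of $\mathbf C$, and $|{-}|$ sends them to their Dirac kernels. There is a state $\gamma$ in $\mathbf C$ such that $|\gamma|$ is the standard Gaussian on $\mathbb R$.

**(E2) Substitution.** Every point $y\in\mathbb R^n$ has an *observation* $y^\circ\colon\mathbb R^n\to I$ such that $\mathrm{copy};(y^\circ\otimes\mathrm{id})=y^\circ;y$.

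**(E3) Bayes' theorem.** For every state $p\colon I\to X\otimes Y$ in $\mathbf C$ there is $c\colon Y\to X$ in $\mathbf C$ such that $|c|$ is a disintegration of $|p|$ and
$$p;(\mathrm{id}\otimes y^\circ)=y;c$$
for almost every $y$, with respect to the marginal of $|p|$ on $Y$.

A kernel *belongs* to the theory if it is $|f|$ for some $f$ in $\mathbf C$.

We do not ask $|{-}|$ to be faithful, so a theory may distinguish two presentations of one kernel. We also write $\gamma$ for the tensor powers of $\gamma$ and for their densities.

**Remark II.4.** Axiom (E2) is the axiom for deterministic observations of [DLR23, §V]. Comparators provide it by $y^\circ=(\mathrm{id}\otimes y);\mathrm{cmp};\mathrm{del}$.

Suppose that $\mathbf C$ has conditionals, as in [DLR23, SS21]. Then (E2) already gives $p;(\mathrm{id}\otimes y^\circ)=e\cdot(y;c)$, where the scalar $e=p;(\mathrm{del}\otimes y^\circ)$ is the evidence for $y$. Axiom (E3) then says that the evidence is almost always trivial.

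It is enough for the evidence to be almost always *cancellable*, meaning that $e\cdot f=e\cdot g$ implies $f=g$. Indeed, identify $f$ and $g$ whenever $s\cdot f=s'\cdot g$ for cancellable scalars $s,s'$. This is a congruence. It identifies no two distinct total morphisms, because discarding gives $s=s'$. The quotient satisfies (E3).

## III. Flat Markov categories

In finite probability, a string diagram is evaluated by multiplying its boxes and summing over its inner wires. We keep this rule and replace the sum by an integral over the affine subspace on which the wires live. Volume on such a subspace is canonical up to a constant, so we work up to constants.

### A. Weights

Let $\mathcal H^d$ be Hausdorff measure. It is Lebesgue measure on affine subspaces of dimension $d$, and counting measure when $d=0$. We set $0\cdot\infty=0$. For a subspace $W\subseteq X\times Y$, we abbreviate $W\cap(0\times Y)$ to $W\cap Y$.

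**Definition III.1.** A *weight* on a Euclidean space $X$ is a linear subspace $W\subseteq X$, its *direction*, together with a Borel function $\rho\colon X\to[0,\infty]$ that vanishes outside countably many cosets of $W$. There are three operations on weights.

- A weight on $X$ is also a weight on $X\times Y$, with direction $W\times Y$.
- The *product* of two weights multiplies their functions and intersects their directions.
- The *integral* of a weight on $X\times Y$ has as direction the projection of $W$ to $X$, and as function
$$\Big(\int_Y\rho\Big)(x)=\int\rho(x,y)\,\mathcal H^{d}(dy),\qquad d=\dim(W\cap Y).$$

**Lemma III.2.**

1. The integral of a weight is a weight.
2. If $\alpha$ is a weight on $X$ and $\rho$ is a weight on $X\times Y$, then $\int_Y\alpha\rho=\alpha\int_Y\rho$.
3. If $\rho$ is a weight on $X\times Y\times Z$, then $\int_Z\int_Y\rho=k\int_{Y\times Z}\rho$, where $k\in(0,\infty)$ depends only on the direction of $\rho$.

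*Proof.* Distinct cosets are disjoint and integration is countably additive. We may therefore assume that $\rho$ is supported on one coset of $W$.

For (1), this coset is $\{(x,s(x)+v): x\in B,\ v\in W\cap Y\}$, where $B$ is a coset of the projection of $W$ and $s$ is affine. Tonelli's theorem shows that the integral is Borel, and it vanishes outside $B$.

For (2), let $U$ be the direction of $\alpha$. Intersecting $W$ with $U\times Y$ does not change $W\cap Y$, so both sides integrate against the same measure. Both sides have as direction the intersection of $U$ with the projection of $W$.

For (3), fix $x$ and let $W_0=W\cap(Y\times Z)$. The right side integrates over a coset of $W_0$. The left side integrates over the same coset, first along $W\cap Y$ and then along the projection of $W_0$ to $Z$. Both use translates of fixed Haar measures on $W_0$, and any two of these are proportional. ∎

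### B. The category of flat kernels

**Definition III.3.** The category $\mathsf{Flat}$ has the spaces $\mathbb R^n$ as objects. A morphism $X\to Y$ is a weight on $X\times Y$, up to multiplication by a constant in $(0,\infty)$. All weights whose function is zero are identified. Composition and tensor are
$$(\rho;\sigma)(x,z)=\int_Y\rho(x,y)\,\sigma(y,z),\qquad(\rho\otimes\sigma)(x,x',y,y')=\rho(x,y)\,\sigma(x',y').$$

An affine map $\varphi$ gives the weight $[y=\varphi(x)]$. Its function is the indicator of the graph of $\varphi$, and its direction is the graph of the linear part. This defines identities, symmetries, copy and discard. The comparator is the product $[y=x_1][y=x_2]$.

**Theorem III.4.** $\mathsf{Flat}$ is a copy-discard category with comparators.

*Proof.* By Lemma III.2, both bracketings of $\rho;\sigma;\tau$ are proportional to $\int_{Y\times Z}\rho\sigma\tau$. The same lemma gives the interchange law.

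A direction contained in that of $[y=\varphi(x)]$ meets $Y$ only in $0$. Therefore, for any weight $\rho$,
$$\int_Y[y=\varphi(x)]\,\rho(x,y,z)=\rho(x,\varphi(x),z).\tag{1}$$
Equation (1) gives the identity laws and the naturality of the symmetry. It also shows that affine maps compose as usual, which gives the coherence and comonoid axioms.

Finally, the weights $[x=y]$ are idempotent. By (1), both sides of each comparator axiom reduce to the weight that equates the connected boundary wires. ∎

The same rules evaluate any string diagram: identify the connected wires, multiply the boxes, and integrate over the wires that do not reach the boundary. In particular, $m\lhd c$ is the product of the weights $m$ and $c$.

A morphism $\rho\colon X\to Y$ is total exactly when its direction $W$ projects onto $X$ and $\int_Y\rho$ is a positive finite constant. We choose the representative for which this constant is $1$, and put
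$$|\rho|(dy\mid x)=\rho(x,y)\,\mathcal H^{\dim(W\cap Y)}(dy).$$

**Definition III.5.** A Markov kernel is *flat* if it has the form $|\rho|$. In particular, a distribution is flat if it is concentrated on countably many parallel affine subspaces of some dimension $d$ and has a density with respect to $\mathcal H^d$.

Affine maps are flat. So is every kernel with a Lebesgue density, taking $W=X\times Y$. So is every kernel with values in a fixed countable set, taking $W=X\times0$; examples are thresholds, rounding and Poisson variables.

**Theorem III.6.** $\mathsf{Flat}$, with its total morphisms and $|{-}|$, is a theory of exact conditioning.

*Proof.* We first check functoriality. Let $\rho$ and $\sigma$ be total, and let $B\subseteq Z$ be Borel. Regard $1_B$ as a weight with direction $Z$. By Lemma III.2,
$$\int_Z1_B\int_Y\rho\sigma=k\int_Y\rho\int_Z1_B\,\sigma,$$
with $k$ independent of $B$ and $x$. The direction of $\sigma$ projects onto $Y$, so the right side is $k\int|\sigma|(B\mid y)\,|\rho|(dy\mid x)$. Normalising gives $|\rho;\sigma|=|\rho|;|\sigma|$. Tensors are preserved because volume on a product of affine subspaces is the product of the volumes.

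Axiom (E1) is clear. For (E2), take $y^\circ$ to be the indicator of $y$, with direction $0$. Both sides of the axiom are the indicator of $(y,y)$.

For (E3), let $p$ be a total state on $X\times Y$ with direction $W$. Put $V=W\cap X$ and $m=\int_Xp$, and let $U$ be the projection of $W$ to $Y$. The marginal of $|p|$ is proportional to $m\,\mathcal H^{\dim U}$. Hence $G=\{y:0<m(y)<\infty\}$ has full measure.

Let $W'=W+(0\times U^\perp)$. This subspace projects onto $Y$ and satisfies $W'\cap X=V$. Define a weight $c$ with direction $W'$ as follows.

- For $y\in G$, let $c(y,x)=p(x,y)/m(y)$.
- For $y\notin G$, let $c(y,-)$ be the standard Gaussian density on the affine subspace $\{x:(x,y)\in W'\}$, centred at its point nearest the origin.

Then $c\colon Y\to X$ is total, and $|c|$ disintegrates $|p|$ by Lemma III.2(3). For $y\in G$, both $p;(\mathrm{id}\otimes y^\circ)$ and $y;c$ have direction $V$ and a function proportional to $p(-,y)$. ∎

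### C. Tempered kernels

In $\mathsf{Flat}$, a posterior can depend on the values of a density on a null set. It can also fail to exist when the densities are smooth and positive. For example, let $x$ be a standard Gaussian and let $y$ be a centred Gaussian with standard deviation $e^{-x^2}$. Observing $y=0$ leaves the weight $e^{x^2/2}$, which has infinite mass. Growth conditions remove both problems.

Write $\langle z\rangle=2+|z|$. A function $h$ is *polynomially Lipschitz* if, for some $N$,
$$|h(z)-h(z')|\le(\langle z\rangle+\langle z'\rangle)^N|z-z'|.$$

**Definition III.7.** A morphism $\rho\colon X\to Y$ of $\mathsf{Flat}$ is *tempered* if $\{\rho>0\}$ is a finite union of cosets of its direction and, for some $N\ge1$,

- **(T1)** $\rho(x,y)\le\langle x\rangle^N$;
- **(T2)** $\rho(x,y)\le\exp(-|y|^{1/N})$ whenever $|y|\ge\langle x\rangle^N$;
- **(T3)** $\log\rho$ is polynomially Lipschitz on each of these cosets.

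These conditions weaken as $N$ grows, and they do not depend on the representative.

**Example III.8.** The following are tempered:

- affine maps, comparators and observations;
- Gaussian kernels, possibly degenerate;
- all nonnegative matrices indexed by finite sets of points;
- softmax classifiers with polynomially Lipschitz scores;
- noisy maps $y=\varphi(x)+\sigma(x)\xi$, where $\xi$ is Gaussian, Laplace or logistic.

In the last case, $\varphi$ and $\log\sigma$ must be polynomially Lipschitz, and $\sigma$ and $1/\sigma$ must be polynomially bounded. Thus $\varphi$ can be any polynomial or any neural network with Lipschitz activations.

**Lemma III.9.**

1. A tempered morphism stays tempered when we add an unused input, or regard one of its outputs as an input.
2. If $\rho\colon X\to Y$ and $\sigma\colon X\times Y\to Z$ are tempered, so is their product $\rho\sigma\colon X\to Y\times Z$.
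3. If $\rho\colon X\to Y$ is tempered, so are its mass $m=\int_Y\rho\colon X\to I$ and its normalisation $\rho/m\colon X\to Y$, extended by zero.
4. If $\tau\colon X\to Y\times Z$ is tempered, so is $\int_Y\tau\colon X\to Z$.

The proof is in Appendix A.

**Theorem III.10.** The tempered morphisms form a discrete partial Markov category, $\mathsf{Temp}$. Its only scalars are $0$ and $1$. The functor $|{-}|$ is faithful on its total morphisms.

*Proof.* Lemma III.9(1), (2) and (4) give closure under composition and tensor. The structural morphisms are tempered. Hence $\mathsf{Temp}$ inherits the structure of Theorem III.4.

Let $f\colon Z\to A\otimes B$ be tempered, with marginal $m=\int_Bf$. Regard $f$ as a morphism $A\otimes Z\to B$ and put $c=f/m$. This is tempered by Lemma III.9(1) and (3). We have $m\lhd c=mc=f$. Moreover, $c;\mathrm{del}$ is the indicator of the support of $m$, so $c$ is quasi-total.

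A tempered scalar is a finite number up to a positive constant, so it is $0$ or $1$. Finally, a tempered density is positive and continuous on its support. It is therefore determined, with its direction, by the measures it defines. ∎

Every nonzero state of $\mathsf{Temp}$ is thus total, and is determined by its distribution. A morphism $f$ is in turn determined by the state $\gamma\lhd f$. So two programs are equal in $\mathsf{Temp}$ exactly when they give the same result in every closed context.

**Proposition III.11.** Let $p\colon I\to X\otimes Y$ be a nonzero tempered state, and let $S\subseteq Y$ be the support of its marginal. For every $y\in S$, the posterior $p_y=p;(\mathrm{id}\otimes y^\circ)$ is a total state. If $u\colon X\to\mathbb R$ is continuous and polynomially bounded, then $y\mapsto\int u\,d|p_y|$ is continuous on $S$, and
$$\int u\,d|p_y|=\lim_{\varepsilon\to0}\ \mathbb E_{(x,y')\sim|p|}\big[\,u(x)\ \big|\ |y'-y|<\varepsilon\,\big].$$

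*Proof.* Let $c=p/m$ be the conditional constructed above, so that $p_y=y;c$ for $y\in S$. The set $S$ is a finite union of parallel affine subspaces. On each of them, the expectation is a finite sum of integrals
$$\int_Vu(s(y)+v)\,c(y,s(y)+v)\,dv,$$
where $s$ is affine and $V$ is a fixed subspace. The integrands are continuous in $y$ by (T3). They are locally dominated by (T1) and (T2). This proves continuity.

The conditional expectation on the right averages this continuous function over the points of $S$ within $\varepsilon$ of $y$. These points have positive marginal probability, so the limit follows. ∎

## IV. Evidential Decision Theory

### A. Solving continuous decision problems

Following [DLR23, §IV], a decision problem has an environment $w\colon I\to H\otimes O$, an agent $a\colon O\to A$, and a process $f\colon H\otimes A\to U$ that imposes constraints and returns an outcome. We take these in $\mathsf{Temp}$, so the constraints may compare real variables. We also fix a continuous, polynomially bounded utility function on $U$. The problem denotes the state
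$$q=\{\,(h,o)\leftarrow w;\ x\leftarrow a(o);\ r\leftarrow f(h,x);\ \mathsf{return}\ (r,x)\,\}.$$

Suppose that $q\neq0$. An action is *available* if it lies in the support of the marginal on $A$. Its *evidential value* is the expected utility of $q;(\mathrm{id}\otimes x^\circ)$. Proposition III.11 gives the following.

**Corollary IV.1.** Every available action has an evidential value. This value is continuous in the action, and it is invariant under all equations of discrete partial Markov categories. Every nonempty compact set of available actions contains an optimal one.

### B. Some decision problems

*Newcomb's problem with a dial.* In this variant of Newcomb's problem [Noz69], the agent takes an opaque box together with $x$ euros from a transparent one. The predictor guesses $x$ exactly. The smaller its guess, the more likely it is to fill the opaque box:
$$\{\,x\leftarrow\gamma;\ \ g\leftarrow\gamma;\ \ \mathsf{observe}\ g-x=0;\ \ b\leftarrow\mathrm{bernoulli}\big(1/(1+e^{10g-5})\big);\ \ \mathsf{return}\ (b,x)\,\}.$$
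The utility is $1000b+x$.

With the comparator of Borel subprobability kernels, this program denotes zero. In $\mathsf{Temp}$ it denotes $\gamma(x)^2$ times the Bernoulli weight at $g=x$. The evidential value is
$$\frac{1000}{1+e^{10x-5}}+x,$$
which decreases on $[0,1]$. Among these actions, the agent chooses $x=0$, the analogue of one-boxing.

*A trembling hand.* Return to Table I and add Gaussian noise of variance $\varepsilon^2>0$ to the action. The joint weight of the coin, the inclination and the action is now tempered. Observing $x=0$ gives heads probability $1/2$. Observing $a=0$ gives heads probability
$$\frac{\sqrt{4+\varepsilon^2}}{\sqrt{4+\varepsilon^2}+\sqrt{1+\varepsilon^2}}.$$
The two answers are compatible, because the two observations are now different events. The next section shows that no theory includes the case $\varepsilon=0$.

## V. Rigidity of exact observations

Fix any theory of exact conditioning. Applying (E3) with $X=I$ gives
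$$y;y^\circ=\mathrm{id}_I\ \text{ for every }y,\qquad\gamma;a^\circ=\mathrm{id}_I\ \text{ for Lebesgue-almost every }a.\tag{2}$$

### A. Affine observations

An *affine observation* on a tuple of variables $z$ is a finite list of lines $\mathsf{observe}\ D_i(z)=y_i$, where each $D_i$ is affine and the equations have a common solution. Each line denotes $D_i;y_i^\circ$.

**Lemma V.1.**

1. After an affine observation, an affine function of $z$ can be replaced by any other that agrees with it on the solutions.
2. Affine observations with the same solutions are equal.

*Proof.* If $F$ and $F'$ agree on the solutions, then $F(z)=F'(z)+\sum_iL_i(D_i(z)-y_i)$ for some linear maps $L_i$. Each $D_i$ is deterministic, so the value $D_i(z)$ in this formula is a copy of the observed one. Axiom (E2) replaces it by $y_i$. This proves (1).

For (2), perform both observations. By (1), the first lets us replace each $D'_j(z)$ in the second by the constant $y'_j$. The second then disappears, by Equation (2). Symmetrically, the second makes the first disappear. ∎

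### B. The mass transport principle

Take $f\colon\mathbb R^n\to\mathbb R^m$ and $g\colon\mathbb R^m\to\mathbb R^n$ in $\mathbf C$. We use the same letters for their kernels. A round trip between $x$ and $y$ can start at either end, and this gives two measures on $\mathbb R^n\times\mathbb R^m$:
$$\nu_1(dx,dy)=g(\{x\}\mid y)\,f(dy\mid x)\,dx,\qquad\nu_2(dx,dy)=f(\{y\}\mid x)\,g(dx\mid y)\,dy.$$

**Theorem V.2** (Mass transport). If $\nu_1$ and $\nu_2$ are both nonzero, then they are proportional.

*Proof.* Consider two states of $\mathbf C$. Each returns a latent pair and an observed triple:
$$\begin{aligned}P_1&=\{\,u,v,a\leftarrow\gamma;\ \ y\leftarrow f(u+a);\ \ x\leftarrow g(y);\ \ \mathsf{return}\ \big((u+a,\,y),\ (a,\ y-v,\ x-u-a)\big)\,\},\\P_2&=\{\,u,v,b\leftarrow\gamma;\ \ x\leftarrow g(v+b);\ \ y\leftarrow f(x);\ \ \mathsf{return}\ \big((x,\,v+b),\ (x-u,\ b,\ y-v-b)\big)\,\}.\end{aligned}$$
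Here $u,a\in\mathbb R^n$ and $v,b\in\mathbb R^m$ are independent. We observe the triple $(a_0,b_0,0)$ in both states, and compute the results in two ways.

*By measure theory.* Restrict $|P_1|$ to the event that the last observed coordinate is $0$. Call the latent pair $(x,y)$ and the other two observed coordinates $(a,b)$. Their joint measure is
$$\gamma(a)\,\gamma(x-a)\,\gamma(y-b)\ \nu_1(dx,dy)\,da\,db.$$
For $|P_2|$ we obtain the same formula, with $\gamma(b)$ in place of $\gamma(a)$ and $\nu_2$ in place of $\nu_1$.

The numbers $Z_i(a,b)=\int\gamma(x-a)\gamma(y-b)\,d\nu_i$ are finite, and they are positive because $\nu_i\ne0$. So, on the triples $(a,b,0)$, both marginals are equivalent to Lebesgue measure in $(a,b)$. By (E3) and the uniqueness of disintegrations, for Lebesgue-almost every $(a_0,b_0)$, observing $(a_0,b_0,0)$ in $P_i$ gives a state $q_i$ of $\mathbf C$ with
$$|q_i|=\frac{\gamma(x-a_0)\,\gamma(y-b_0)}{Z_i(a_0,b_0)}\ \nu_i(dx,dy).\tag{3}$$
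Choose a pair for which this holds for both $i$, and for which Equation (2) holds at $a_0$ and at $b_0$.

*By the laws of observation.* By Lemma V.1(2), the observation in $P_1$ equals the list
$$a=a_0,\qquad y-v=b_0,\qquad x-u=a_0.$$
Move each of these lines up to the point where its variables have been sampled. By Lemma V.1(1), we can replace later uses of $a$ by $a_0$, and later uses of $y$ by $v+b_0$. The two lines that sample and observe $a$ now form the scalar $\gamma;a_0^\circ=\mathrm{id}_I$. We obtain
$$\begin{aligned}q_1=\{\ &u,v\leftarrow\gamma;\\&y\leftarrow f(u+a_0);\quad\mathsf{observe}\ y-v=b_0;\\&x\leftarrow g(v+b_0);\quad\mathsf{observe}\ x-u=a_0;\\&\mathsf{return}\ (u+a_0,\ v+b_0)\ \}.\end{aligned}$$

The observation in $P_2$ equals the list $b=b_0$, $x-u=a_0$, $y-v=b_0$. The same steps give the same program for $q_2$, with the two middle rows swapped. These rows are independent, so $q_1=q_2$.

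Gaussian densities are positive, so Equation (3) now shows that $\nu_1$ and $\nu_2$ are proportional. ∎

### C. Tangent spaces

A *patch* of dimension $d$ for a distribution $\mu$ on $\mathbb R^n$ is a Borel subset $K$ of a $d$-dimensional $C^1$ submanifold $M$, such that $\mu(K)>0$ and $\mu|_K$ is absolutely continuous with respect to $\mathcal H^d$. For $z\in K$, we write $T_z$ for the tangent space of $M$ at $z$.

**Theorem V.3** (Rigidity). Let $\mu$ belong to a theory of exact conditioning. There is a linear subspace $V$ such that, on every patch of $\mu$, we have $T_z=V$ for $\mu$-almost every $z$.

*Proof.* Let $\mu=|p|$. We first compare two patches $K_1\subseteq M_1$ and $K_2\subseteq M_2$, possibly equal, of the same dimension $d\ge1$.

*Step 1: choosing projections.* For a linear map $\pi\colon\mathbb R^n\to\mathbb R^d$ and a $d$-dimensional subspace $T$, let $J_\pi(T)$ be the absolute determinant of $\pi|_T$ in orthonormal bases. For fixed $T$, it is positive for Lebesgue-almost every $\pi$. By Fubini's theorem, there is a countable dense set $\Pi$ of linear maps such that each $\pi\in\Pi$ has $J_\pi(T_z)>0$ for $\mu$-almost every $z$ in either patch.

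Fix $\pi,\pi'\in\Pi$. Axiom (E3), applied to $p;\mathrm{copy};(\mathrm{id}\otimes\pi)$, gives $\kappa\colon\mathbb R^d\to\mathbb R^n$ in $\mathbf C$ that disintegrates $\mu$ along $\pi$. Similarly, we obtain $\kappa'$ for $\pi'$. Put
$$f=\kappa;\pi',\qquad g=\kappa';\pi,$$
and let $\nu_1,\nu_2$ be their round-trip measures.

*Step 2: computing the round trips.* Up to a $\mu$-null set, each $K_i$ is covered by countably many open sets $U\subseteq M_i$ on which both $\pi$ and $\pi'$ are diffeomorphisms onto their images. Fix one such $U$, and let $h=\pi'\circ(\pi|_U)^{-1}$. Then
$$|\det Dh(\pi z)|=J_{\pi'}(T_z)/J_\pi(T_z).$$
Put $w(x)=f(\{h(x)\}\mid x)\,g(\{x\}\mid h(x))$, and parametrise the graph of $h$ by $x$. On this graph, a change of variables gives
$$\nu_1=w(x)\,dx,\qquad\nu_2=w(x)\,|\det Dh(x)|\,dx.\tag{4}$$

We claim that $w(\pi z)>0$ for $\mu$-almost every $z\in U$. Let $B=\{z\in U:\kappa(\{z\}\mid\pi z)=0\}$. For $\pi_*\mu$-almost every $x$, the measure $\kappa(-\mid x)$ is concentrated on $\pi^{-1}(x)$. This fibre meets $B$ in at most one point, and that point has mass zero. Hence $\mu(B)=0$. Since $f(\{\pi'z\}\mid\pi z)\ge\kappa(\{z\}\mid\pi z)$, the first factor of $w(\pi z)$ is almost everywhere positive. The same argument with $\kappa'$ handles the second factor.

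*Step 3: applying mass transport.* The image of $\mu|_{U\cap K_i}$ under $\pi$ is absolutely continuous with respect to Lebesgue measure, and it is nonzero for some $U$. By the claim and Equation (4), both $\nu_1$ and $\nu_2$ are nonzero. Theorem V.2 gives $\nu_2=k\nu_1$, where $k$ depends on $\pi$ and $\pi'$ but not on $U$. Equation (4) then gives
$$J_{\pi'}(T_z)=k\,J_\pi(T_z)$$
for $\mu$-almost every $z$ in either patch.

Remove the null sets for all pairs in $\Pi$. Let $T_1$ and $T_2$ be the tangent spaces at any remaining points of $K_1$ and $K_2$. Then
$$J_{\pi'}(T_1)\,J_\pi(T_2)=J_{\pi'}(T_2)\,J_\pi(T_1)$$
for all $\pi,\pi'\in\Pi$, and by continuity for all linear maps.

Suppose that $T_1\neq T_2$. Choose $\pi$ injective on $T_1$. Choose $\pi'$ injective on $T_2$ and zero on some vector of $T_1\setminus T_2$. The left side vanishes and the right side does not. Hence $T_1=T_2$.

So all patches of a given dimension have one almost everywhere constant tangent space. This is trivially true in dimension $0$ as well.

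*Step 4: comparing dimensions.* Suppose that $K_1$ and $K_2$ have tangent spaces $V_1$ and $V_2$ of different dimensions. Then $K_1\times K_2$ and $K_2\times K_1$ are patches of $|p\otimes p|$ of the same dimension. Their tangent spaces, $V_1\times V_2$ and $V_2\times V_1$, are different. This contradicts the previous steps. ∎

**Corollary V.4.** If the Dirac kernel of a locally Lipschitz map $\varphi\colon\mathbb R^n\to\mathbb R^m$ belongs to a theory of exact conditioning, then $\varphi$ is affine.

*Proof.* Up to a null set, $\mathbb R^n$ is a countable union of Borel sets on each of which $\varphi$ and $D\varphi$ agree with a $C^1$ map and its derivative [EG92, §6.6]. Those of positive measure give patches for the law of $(x,\varphi(x))$, with $x$ Gaussian. The tangent spaces are the graphs of $D\varphi$. By Theorem V.3, $D\varphi$ is almost everywhere constant. A locally Lipschitz map with this property is affine. ∎

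### D. The classification

A distribution is *piecewise analytic* if it is a countable sum of measures, each absolutely continuous with respect to volume on a connected real-analytic submanifold. The dimensions may vary.

This class contains all discrete distributions and all distributions with a density. It is closed under products, reweighting and countable mixtures. It is also closed under analytic maps, by the constant rank theorem. It therefore covers programs built from analytic operations, standard distributions, branching and almost surely terminating loops.

**Theorem V.5.** A piecewise analytic distribution belongs to some theory of exact conditioning if and only if it is flat. All flat distributions belong to the single theory $\mathsf{Flat}$.

*Proof.* Flat distributions belong to $\mathsf{Flat}$ by Theorem III.6.

Conversely, let $\mu=\sum_i\mu_i$ belong to a theory, where $\mu_i\ne0$ is absolutely continuous on $M_i$. Remove from $M_i$ a Borel set of volume zero that carries the singular part of $\mu|_{M_i}$. What remains is a patch of $\mu$.

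By Theorem V.3, the tangent space of $M_i$ equals $V$ on a set of positive volume, with $V$ independent of $i$. Since $M_i$ is analytic and connected, its tangent space equals $V$ everywhere. So $M_i$ is an open subset of a coset of $V$. Thus $\mu$ has a density on countably many cosets of $V$. ∎

The classification extends to kernels. Suppose that $f$ belongs to a theory and that the joint distribution $\gamma\lhd f$ is piecewise analytic. Then this distribution is flat. Disintegrating it in $\mathsf{Flat}$ shows that $f$ agrees Lebesgue-almost everywhere with a flat kernel.

**Example V.6.** No theory of exact conditioning contains any of the following:

- the distribution of $(x,a)$ in Table I;
- the uniform distribution on a circle or a sphere;
- a nontrivial mixture of an atom with a Gaussian of positive variance;
- the map $x\mapsto\max(x,0)$, or multiplication of two real variables.

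Each of them becomes tempered after adding nondegenerate Gaussian noise to its output.

## VI. Conclusions and further work

We have shown that a piecewise analytic distribution is compatible with substitution and Bayes' theorem exactly when it is flat. One category with comparators contains all flat kernels. Its tempered part is a discrete partial Markov category, and it gives Evidential Decision Theory a canonical meaning for continuous actions and nonlinear noisy environments. Outside the flat case, changing posteriors on a null set cannot repair the laws.

### A. Further work

Theorem V.3 applies to the rectifiable part of any distribution, but it says nothing about fractal parts. We do not know whether a Cantor measure can belong to a theory of exact conditioning.

Our posteriors are canonical at every observation only under the growth conditions of Definition III.7. Heavy tails and bounded continuous supports are covered by $\mathsf{Flat}$, where correctness holds almost everywhere. Other growth conditions may give other discrete partial Markov categories.

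Finally, a calculus with nonlinear deterministic maps must give up part of Definition II.3. It could restrict substitution, allow redundant observations to fail, or forgo closure under Bayesian inversion. Finding the strongest consistent calculus of each kind remains open.

## Appendix A. Proofs from Section III

**Proof of Lemma III.9.** The zero morphism is tempered, so we consider only nonzero weights. Constants depend only on the given weights. Since $\langle x\rangle\ge2$, a constant factor can be absorbed into a power of $\langle x\rangle$. We use two elementary facts.

- **(F1)** Given $N$ and $\delta>0$, every sufficiently large $N'$ satisfies $r^N\exp(-\delta r^\delta)\le\exp(-r^{1/N'})$ for all $r\ge2^{N'}$.
- **(F2)** The integral of $\exp(-\delta|y|^\delta)$ over a $d$-dimensional affine subspace is bounded independently of the subspace. Indeed, $|y|$ is at least the distance from $y$ to the point of the subspace nearest the origin.

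*Part (1).* Enlarging the input increases $\langle x\rangle$. Removing an output decreases $|y|$. Both changes weaken (T1) and (T2), and they preserve (T3).

*Part (2).* The support of $\rho\sigma$ is a finite union of cosets of the intersection of the directions. Condition (T3) holds because logarithms add. Let $N$ work for both factors.

For (T1), we have $\rho\sigma\le\rho(x,y)\langle x,y\rangle^N$. If $|y|<\langle x\rangle^N$, this is polynomially bounded in $x$. Otherwise it is at most $(2|y|)^N\exp(-|y|^{1/N})$, which is bounded.

For (T2), let $r=|(y,z)|\ge\langle x\rangle^{N'}$, with $N'\ge2N^2$ large. Then $\langle x\rangle^N\le r^{1/(2N)}$. There are two cases.

- If $|y|\ge r^{1/(2N)}$, then (T2) for $\rho$ gives $\rho\sigma\le(2r)^N\exp(-r^{1/(2N^2)})$.
- Otherwise, $\langle x,y\rangle^N\le2^Nr^{1/2}\le r/2\le|z|$, and (T2) for $\sigma$ gives $\rho\sigma\le r\exp(-(r/2)^{1/N})$.

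In both cases, (F1) gives (T2).

*Part (3).* Let $W$ be the direction of $\rho$, and let $V=W\cap Y$. The support of $m$ is a finite union of cosets of the projection of $W$. On each such coset $B$, there are finitely many affine maps $s_j$ such that
$$m(x)=\sum_j\int_V\rho(x,s_j(x)+v)\,dv.$$

We first bound $m$. Split the integral at $|y|=\langle x\rangle^N$. Conditions (T1) and (T2), with (F2), give a polynomial upper bound. For a lower bound, apply (T3) against a fixed point of each coset of the support. This bounds $-\log\rho(z)$ by a power of $\langle z\rangle$, and we can then integrate over $|v|\le1$. After enlarging $N$,
$$\exp(-\langle x\rangle^N)\le m(x)\le\langle x\rangle^N\qquad(x\in B).$$
So $m$ satisfies (T1). Condition (T2) is vacuous for $m$.

Next, we bound $\rho/m$. If $|y|\ge\langle x\rangle^{N(N+1)}$, then $|y|^{1/N}\ge2\langle x\rangle^N$, and so
$$\rho(x,y)/m(x)\le\exp(-|y|^{1/N}/2).$$
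By (F1), this gives (T2). It also gives (T1) for these $y$.

For the remaining $y$, condition (T3) gives $N'$ such that $\rho(x,y+v)\ge\rho(x,y)/e$ for all $v\in V$ with $|v|\le\langle x\rangle^{-N'}$. Integrating over this ball bounds $\rho(x,y)/m(x)$ by a power of $\langle x\rangle$. So $\rho/m$ satisfies (T1).

These two bounds imply that, for every $l$, there is $N_l$ such that
$$\int_Y\langle x,y\rangle^l\rho(x,y)\le\langle x\rangle^{N_l}\,m(x).\tag{5}$$

It remains to prove (T3) for $m$, since it then follows for $\rho/m$. Let $x_t$, for $t\in[0,1]$, be a segment in $B$, and put $y_t=s_j(x_t)+v$. By (T3), the function $t\mapsto\rho(x_t,y_t)$ is Lipschitz. Almost everywhere, the absolute value of its derivative is at most
$$|x_1-x_0|\,\langle x_t,y_t\rangle^l\,\rho(x_t,y_t),$$
for a fixed $l$. Integrate over $t$ and $v$, and sum over $j$. Tonelli's theorem and Equation (5) give
$$|m(x_{t'})-m(x_t)|\le|x_1-x_0|\int_t^{t'}\langle x_\theta\rangle^{N_l}\,m(x_\theta)\,d\theta\qquad(t\le t').$$
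So $m$ is Lipschitz along the segment. Its logarithmic derivative is almost everywhere bounded by $|x_1-x_0|\langle x_t\rangle^{N_l}$. Integrating this bound gives (T3).

*Part (4).* By parts (1) and (3), the marginal $m=\int_Y\tau$ is tempered as a morphism $X\times Z\to I$. This gives the condition on its support, condition (T3), and a bound on $m$ by a power of $\langle x,z\rangle$.

Let $N$ work for $\tau$. If $|z|<\langle x\rangle^N$, the last bound is polynomial in $\langle x\rangle$. If $|z|\ge\langle x\rangle^N$, then (T2) gives
$$\tau(x,y,z)\le\exp(-|y|^{1/N}/2)\,\exp(-|z|^{1/N}/2).$$
By (F2), $m(x,z)$ is at most a constant times $\exp(-|z|^{1/N}/2)$. Together with (F1), these bounds give (T1) and (T2) for $m\colon X\to Z$. ∎
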